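\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setenumerate{label=(\roman*),itemsep=3pt,topsep=3pt}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Dc}{{\Delta^{\circ}}}
\newcommand{\Lc}{{\Lambda^{\circ}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hs}[2]{\langle #1,#2\rangle}
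\newcommand{\lhs}[2]{{}_{\bullet}\langle #1,#2\rangle}
\newcommand{\rhs}[2]{\langle #1,#2\rangle_{\bullet}}
\DeclareMathOperator{\vol}{vol}

\title[Heisenberg modules over arbitrary closed subgroups]{Heisenberg modules over arbitrary closed subgroups and the inclusions between them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any locally compact abelian group and $\Delta$ any closed subgroup of $G\times\widehat G$. We identify Rieffel's Heisenberg module $\E_\Delta(G)$ with the space of Bessel distributions on which time-frequency shifts act continuously, prove the fundamental identity of Gabor analysis for all Bessel distributions, and characterize generating sets as Gabor frames. This removes all hypotheses from a theorem of Austad and Enstad. We then determine all pairs of closed subgroups with $\E_\Delta(G)\subseteq\E_\Lambda(G)$. In particular, $\E_\Delta(G)\subseteq L^2(G)$ if and only if $\Delta$ is discrete or cocompact, and the space $\E_\Delta(G)$ determines $\Delta$ up to commensurability and passage to the adjoint subgroup. For second countable $G$ we also prove a sharp density theorem for all closed subgroups, and show that every non-discrete cocompact subgroup carries a Gabor frame with a single window in the Feichtinger algebra.
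\end{abstract}

\maketitle

\section{Introduction}

A basic task in Gabor analysis is to recover a function from its inner products with time-frequency shifts of a few fixed windows. Let $G$ be a locally compact abelian group with time-frequency plane $\Xi=G\times\widehat G$, and write $\pi(x,\omega)f(t)=\omega(t)f(t-x)$. Windows $\eta_1,\dots,\eta_k$ generate a \emph{Gabor frame} over a closed subgroup $\Delta\subseteq\Xi$ if there are $C_1,C_2>0$ with
\begin{equation}\label{eq:frame}
C_1\|f\|_2^2\le\sum_{j=1}^k\int_\Delta|\hs{f}{\pi(z)\eta_j}|^2\dd z\le C_2\|f\|_2^2
\end{equation}
for all $f$ in the Feichtinger algebra $S_0(G)$. Testing on $S_0(G)$ gives the usual notion for windows in $L^2(G)$, and it also makes sense for windows in the distribution space $S_0'(G)$. The upper estimate is the \emph{Bessel condition}.

For every closed subgroup $\Delta$, Rieffel \cite{Ri88} constructed an imprimitivity bimodule $\E_\Delta(G)$ between the twisted group $C^*$-algebras of $\Delta$ and of its adjoint subgroup $\Dc$. Luef \cite{Lu09} and Jakobsen and Luef \cite{JaLu} obtained this \emph{Heisenberg module} as a completion of $S_0(G)$ and related it to Gabor frames. Following an observation in \cite{AuLu}, Austad and Enstad \cite{AuEn} made the completion concrete when $G$ is second countable and $\Delta$ is cocompact. They proved that $\E_\Delta(G)$ is then the closure of $S_0(G)$ in the space of Bessel windows in $L^2(G)$, that its rank-one operators are Gabor frame operators, and that a finite subset generates the module exactly when it generates a Gabor frame. Their proof needs a finite trace, and later work on these function spaces \cite{AuJaLu,LaMc,ByLaLu} likewise concerns lattices or cocompact subgroups.

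Without cocompactness one has to leave $L^2(G)$. For $G=\R$ and $\Delta=\{0\}\times\R$, the Heisenberg module is $C_0(\R)$, and its natural generator is the constant function $1$, a multiplier of the module. We therefore let $B_\Delta(G)$ be the space of all $\eta\in S_0'(G)$ for which
\begin{equation}\label{eq:norm}
\|\eta\|_\Delta=\sup_{f\in S_0(G),\ \|f\|_2\le1}\Big(\int_\Delta|\hs{f}{\pi(z)\eta}|^2\dd z\Big)^{1/2}
\end{equation}
is finite, and we write $S^\Delta_{\eta,\gamma}$ for the frame-like operator $f\mapsto\int_\Delta\hs{f}{\pi(z)\eta}\pi(z)\gamma\dd z$. We show that these operators, and both twisted group $C^*$-algebras, act on $B_\Delta(G)$. An element of $B_\Delta(G)$ is a \emph{multiplier} if both algebras map it into $\E_\Delta(G)$. Every element of $\E_\Delta(G)$ is a multiplier, and for cocompact $\Delta$ there are no others.

\begin{thmx}[cf.\ Proposition \ref{prop:figa}, Theorems \ref{thm:module} and \ref{thm:generators}]\label{thmA}
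Let $G$ be a locally compact abelian group and $\Delta$ a closed subgroup of $G\times\widehat G$.
\begin{enumerate}
\item The Heisenberg module is the closure of $S_0(G)$ in $B_\Delta(G)$, and
\[\E_\Delta(G)=\{\eta\in B_\Delta(G):\|\pi(z)\eta-\eta\|_\Delta\to0\text{ as }z\to0\text{ in }G\times\widehat G\}.\]
\item The rank-one operator $\Theta_{\eta,\gamma}$ on $\E_\Delta(G)$ is given by $S^\Delta_{\eta,\gamma}$. Moreover $B_\Delta(G)=B_\Dc(G)$, and $S^\Delta_{\eta,\gamma}\xi=S^\Dc_{\eta,\xi}\gamma$ for all $\xi,\eta,\gamma\in B_\Delta(G)$.
\item Multipliers $\eta_1,\dots,\eta_k$ satisfy $\E_\Delta(G)=\sum_jC^*(\Delta,c)\cdot\eta_j$ if and only if they generate a Gabor frame over $\Delta$.
\end{enumerate}
\end{thmx}

Theorem \ref{thmA} contains the main theorem of \cite{AuEn}, and (i) adds an intrinsic membership criterion. The identity in (ii) is the fundamental identity of Gabor analysis. It is proved in \cite{AuEn} on $\E_\Delta(G)$ for lattices, and the final remark of that paper leaves the case of general closed subgroups open.

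Since $L^2(G)=\E_{\{0\}}(G)$, the embedding of \cite{AuEn} is an inclusion of one Heisenberg module in another. Now that all the modules lie in $S_0'(G)$, one can ask for all such inclusions. Our second result gives the complete list.

\begin{thmx}[cf.\ Theorem \ref{thm:inclusions}, Corollary \ref{cor:inclusions}]\label{thmB}
Let $G$ be a locally compact abelian group and let $\Delta,\Lambda$ be closed subgroups of $G\times\widehat G$. Then $\E_\Delta(G)\subseteq\E_\Lambda(G)$ if and only if some closed subgroup $H$ contains $\Delta$ or $\Dc$ as a cocompact subgroup and has one of the following properties:
\begin{enumerate}[label=(\alph*)]
\item $\Lambda$ or $\Lc$ is an open subgroup of $H$;
\item $\Lambda+\Lc\subseteq H$, and the addition map $\Lambda\times\Lc\to H$ is open.
\end{enumerate}
The same condition characterizes $B_\Delta(G)\subseteq B_\Lambda(G)$. In particular:
\begin{enumerate}
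\item $\E_\Delta(G)\subseteq L^2(G)$ if and only if $\Delta$ is discrete or cocompact.
\item $\E_\Delta(G)=\E_\Lambda(G)$ if and only if $\Lambda$ is commensurable with $\Delta$ or with $\Dc$.
\item For lattices $\Delta$ and $\Lambda$, every Bessel window over $\Delta$ is a Bessel window over $\Lambda$ if and only if $\Lambda$ is commensurable with $\Delta$ or with $\Dc$.
\end{enumerate}
\end{thmx}

Here two subgroups are \emph{commensurable} if their intersection has finite index in both. Part (ii) is a converse to the equality $\E_\Delta(G)=\E_\Dc(G)$, proved for lattices in \cite{AuEn}. Feichtinger and Janssen \cite{FeJa} showed by examples in $L^2(\R)$ that the Bessel condition depends on the lattice, and (iii) describes this dependence exactly. We also determine which Heisenberg modules consist of locally square-integrable functions (Proposition \ref{prop:local}).

Frames with finitely many windows in $L^2(G)$ exist only over cocompact subgroups \cite{JaLe}, so one should ask when the conditions of Theorem \ref{thmA}(iii) can be met. Put $W=\overline{\Delta+\Dc}$. The volumes below take values in $(0,\infty]$ and are normalized in Section \ref{sec:subgroups}.

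\begin{thmx}[cf.\ Theorems \ref{thm:single} and \ref{thm:density}]\label{thmC}
Let $G$ be second countable and $\Delta$ a closed subgroup of $G\times\widehat G$. A Gabor frame over $\Delta$ with $k$ windows in $S_0'(G)$ exists if and only if
\[\vol(W/\Delta)\le k\,\vol(W/\Dc).\]
The module $\E_\Delta(G)$ is generated by finitely many multipliers if and only if this holds for some $k$, and one multiplier suffices if $\vol(W/\Dc)=\infty$. If $\Delta$ is cocompact and not discrete, then it carries a Gabor frame with a single window in $S_0(G)$.
\end{thmx}

For a lattice the inequality says that the covolume is at most $k$. This is the classical density condition, and our treatment of the case of finite volumes follows the von Neumann algebraic approach of \cite{Ri81,Be04}. For cocompact subgroups, the existence of a frame with finitely many windows in $S_0(G)$ is due to \cite{JaLu}.

Several ingredients come from earlier work. The equality of the Bessel bounds over $\Delta$ and $\Dc$ is known for windows in $L^2(G)$ \cite{DaLaLa,Jan,RoSh,JaLe}; see also \cite{EnLu}. Hilbert modules of intertwiners appear in \cite{Me01}, regularization in spaces of distributions with two module structures in \cite{BrFe}, and multipliers as generators in \cite{RaTh}. The proof of Theorem \ref{thmB} combines the noncommutative little Grothendieck inequality \cite{Pi78,Ha85}, averaged over a group in the usual manner, with a central sequence argument.

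Section \ref{sec:prelim} fixes the notation and states the results that we quote. Section \ref{sec:results} proves Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}, in this order.

\section{Preliminaries}\label{sec:prelim}

\subsection{Closed subgroups of the time-frequency plane}\label{sec:subgroups}

We have $\pi(z)\pi(w)=c(z,w)\pi(z+w)$, where $c((x,\omega),(y,\tau))=\overline{\tau(x)}$. Thus $\pi(z)\pi(w)=\sigma(z,w)\pi(w)\pi(z)$ with $\sigma(z,w)=c(z,w)\overline{c(w,z)}$. The bicharacter $\sigma$ identifies $\Xi$ with its dual, and the adjoint $H^\circ$ of a closed subgroup $H$ is its annihilator. In particular $H^{\circ\circ}=H$ and $\widehat H=\Xi/H^\circ$.

We give $\Xi$ the product of a Haar measure on $G$ and its dual measure. Quotients carry the measures determined by Weil's formula, and $\vol$ denotes total mass. Once a Haar measure on $H$ is chosen, $H^\circ$ receives the measure dual to that of $\Xi/H$. This convention is symmetric in $H$ and $H^\circ$ \cite[Section 2.1]{JaLu}.

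For $X\subseteq\Xi$, we write $X\preceq H$ if $X\subseteq K+H$ for some compact set $K$. This relation is transitive on closed subgroups. If $L$ and $H$ are closed subgroups, then the dual of $\overline{L+H}/H$ is $H^\circ/(L^\circ\cap H^\circ)$, so
\begin{equation}\label{eq:bounded}
L\preceq H\iff\overline{L+H}/H\text{ is compact}\iff L^\circ\cap H^\circ\text{ is open in }H^\circ.
\end{equation}

\subsection{The Feichtinger algebra}

We regard $S_0'(G)$ as the antidual of $S_0(G)$, so that the pairing extends the inner product of $L^2(G)$, and put $V_g\eta(z)=\hs{\eta}{\pi(z)g}$. The following facts hold for every locally compact abelian group \cite{Fe81,Ja18}.

The Banach space $S_0(G)$ is dense in $L^2(G)$, its compactly supported elements are dense in it, and $\pi$ acts on it isometrically and strongly continuously. For $0\ne g\in S_0(G)$, the set $\pi(\Xi)g$ is total in $S_0(G)$, and $\|V_g\eta\|_\infty$ is an equivalent norm on $S_0'(G)$. The map $(g,h)\mapsto V_gh$ is bounded from $S_0(G)\times S_0(G)$ to $S_0(\Xi)$. Restriction to a closed subgroup $H$ is bounded from $S_0(\Xi)$ to $S_0(H)\subseteq L^1(H)$.

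\subsection{Twisted group \texorpdfstring{$C^*$}{C*}-algebras and Heisenberg modules}

We refer to \cite{La95,RaWi} for Hilbert $C^*$-modules. For $a\in L^1(H)$ put $\pi_H(a)=\int_Ha(z)\pi(z)\dd z$. This operator acts on $S_0(G)$, on $L^2(G)$, and weakly on $S_0'(G)$. Let $\A_H$ be the norm closure of $\pi_H(L^1(H))$ in the bounded operators on $L^2(G)$.

By \cite[Proposition 2.2]{Ri88}, $\pi_\Delta$ is an isomorphism of $C^*(\Delta,c)$ onto $\A_\Delta$. Likewise $b\mapsto\int_\Dc b(w)\pi(w)^*\dd w$ is an anti-isomorphism of $C^*(\Dc,\overline c)$ onto $\A_\Dc$. With these identifications, the construction of \cite{Ri88} and \cite[Theorem 3.4]{JaLu} reads as follows.

\begin{proposition}\label{prop:rieffel}
For $f,g,h\in S_0(G)$ we have
\begin{equation}\label{eq:janssen}
S^\Delta_{g,h}=\pi_\Dc(V_gh|_\Dc),\qquad\text{that is,}\qquad S^\Delta_{g,h}f=S^\Dc_{g,f}h.
\end{equation}
The space $S_0(G)$ completes to an imprimitivity $C^*(\Delta,c)$-$C^*(\Dc,\overline c)$-bimodule $\E_\Delta(G)$. The subalgebras $S_0(\Delta)$ and $S_0(\Dc)$ act on $S_0(G)$ by the operators above, and the inner products are $\lhs{f}{g}=S^\Dc_{g,f}$ and $\rhs{g}{h}=S^\Delta_{g,h}$.
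\end{proposition}

We abbreviate $S^\Delta_g=S^\Delta_{g,g}$. The two inner products of an imprimitivity bimodule define the same norm. As noted in \cite[Lemma 3.6]{JaLu}, this gives
\begin{equation}\label{eq:s0norm}
\|g\|_{\E_\Delta(G)}=\|g\|_\Delta=\|g\|_\Dc\lesssim\|g\|_{S_0(G)},\qquad g\in S_0(G).
\end{equation}
Here and below, $\lesssim$ denotes inequality up to a constant independent of the window.

\section{Results}\label{sec:results}

Until Section \ref{sec:existence}, $G$ is an arbitrary locally compact abelian group. We drop $G$ from the notation for the spaces.

\subsection{Bessel distributions}

For $\eta\in B_\Delta$, the map $f\mapsto(\hs{f}{\pi(z)\eta})_{z\in\Delta}$ extends to the analysis operator $C^\Delta_\eta\colon L^2(G)\to L^2(\Delta)$. Its adjoint is the synthesis operator $D^\Delta_\eta$, and $S^\Delta_{\eta,\gamma}=D^\Delta_\gamma C^\Delta_\eta$. An omitted superscript is always $\Delta$. For $a\in C_c(\Delta)$ we have $D_\eta a=\pi_\Delta(a)\eta$, and for every $\eta\in S_0'$,
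\begin{equation}\label{eq:sup}
\|\eta\|_\Delta=\sup\{|\hs{\eta}{\pi_\Delta(a)^*f}|:a\in C_c(\Delta),\ f\in S_0,\ \|a\|_2\le1,\ \|f\|_2\le1\}.
\end{equation}
The commutation relations give $\|\pi(x)\eta\|_\Delta=\|\eta\|_\Delta$ and
\begin{equation}\label{eq:cov}
S_{\pi(x)\eta,\pi(x)\gamma}=\pi(x)S_{\eta,\gamma}\pi(x)^*,\qquad x\in\Xi.
\end{equation}
The operator $S_{\eta,\gamma}$ lies in the commutant $\pi(\Delta)'$, so \eqref{eq:cov} depends only on $x+\Delta$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item $B_\Delta$ is a Banach space, continuously embedded in $S_0'$. Its closed balls are weak$^*$ compact, and on them $\eta_i\to\eta$ weak$^*$ if and only if $D_{\eta_i}\to D_\eta$ in the weak operator topology.
\item There is a net of operators $R_i\colon S_0'\to S_0$, independent of $\Delta$, with $R_i\eta\to\eta$ weak$^*$ and $\|R_i\eta\|_\Delta\le\|\eta\|_\Delta$ for all $\eta\in S_0'$. If $\eta\in B_\Delta$ and $\|\pi(z)\eta-\eta\|_\Delta\to0$ as $z\to0$, then $\|R_i\eta-\eta\|_\Delta\to0$.
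\item An inequality $\|\cdot\|_\Lambda\le C\|\cdot\|_\Delta$ that holds on $S_0$ holds on $S_0'$. In particular $\|\cdot\|_\Delta=\|\cdot\|_\Dc$ on $S_0'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $a,f$ as in \eqref{eq:sup} with $g=\pi_\Delta(a)^*f\ne0$. Then $\|V_g\eta\|_\infty\le\|\eta\|_\Delta$, so the embedding is continuous. By \eqref{eq:sup}, the norm is weak$^*$ lower semicontinuous. This gives completeness and the compactness of balls. Since $\hs{D_\eta a}{f}=\hs{\eta}{\pi_\Delta(a)^*f}$, the injective map $\eta\mapsto D_\eta$ is continuous on each ball, hence a homeomorphism onto its image.

(ii) The functions $V_gh$ with $g,h\in S_0$ span a dense subspace of $L^1(\Xi)$. Indeed, suppose that $m\in L^\infty(\Xi)$ annihilates them. Replacing $g,h$ by $\pi(x)g,\pi(x)h$ multiplies $V_gh$ by an arbitrary character, so $mV_gh=0$ by uniqueness of the Fourier transform. The continuous functions $V_gh$ have no common zero, so $m=0$.

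We may thus choose probability densities $u_i\in C_c(\Xi)$ with supports shrinking to $0$, and $F_i$ in this span with $\|F_i\|_1\le1$ and $\|F_i-u_i\|_1\to0$. Put $R_i=\pi_\Xi(F_i)$. By \eqref{eq:janssen} for the trivial subgroup, $\pi_\Xi(V_gh)\eta=\hs{\eta}{g}h$, so $R_i$ maps $S_0'$ into $S_0$. Strong continuity of $\pi$ on $S_0$ gives $R_i\eta\to\eta$ weak$^*$. The other claims follow from the estimates
\[\|\pi_\Xi(F)\eta\|_\Delta\le\|F\|_1\|\eta\|_\Delta,\qquad\|\pi_\Xi(u_i)\eta-\eta\|_\Delta\le\sup_{z\in\operatorname{supp}u_i}\|\pi(z)\eta-\eta\|_\Delta,\]
which are consequences of \eqref{eq:sup}.

(iii) We have $\|\eta\|_\Lambda\le\liminf_i\|R_i\eta\|_\Lambda\le C\|\eta\|_\Delta$. Now apply this to \eqref{eq:s0norm}.
\end{proof}

Let $\lambda(z)a(w)=c(z,w-z)a(w-z)$ be the twisted regular representation of $\Delta$. An \emph{intertwiner} is a bounded operator $V\colon L^2(\Delta)\to L^2(G)$ with $V\lambda(z)=\pi(z)V$ for all $z\in\Delta$.

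\begin{lemma}\label{lem:intertwiner}
The map $\eta\mapsto D_\eta$ is an isometry of $B_\Delta$ onto the space of intertwiners.
\end{lemma}

\begin{proof}
Only surjectivity needs an argument. Let $V$ be an intertwiner and let $u_i\in C_c(\Delta)$ be probability densities with supports shrinking to $0$. For $a\in C_c(\Delta)$ we have $\pi_\Delta(a)Vu_i=V(a*u_i)$, where the twisted convolutions satisfy $\|a*u_i\|_2\le\|a\|_2$ and $a*u_i\to a$ in $L^2(\Delta)$. Hence $\|Vu_i\|_\Delta\le\|V\|$, and any weak$^*$ cluster point $\eta$ of $(Vu_i)$ satisfies $\pi_\Delta(a)\eta=Va$.
\end{proof}

Consequently, the formula
\begin{equation}\label{eq:action}
D_{T\eta}=TD_\eta,\qquad T\in\pi(\Delta)',\ \eta\in B_\Delta,
\end{equation}
makes $B_\Delta$ a module over $\pi(\Delta)'$, with $\|T\eta\|_\Delta\le\|T\|\|\eta\|_\Delta$. The action of $T$ is the usual one on $B_\Delta\cap L^2(G)$, and it is weak$^*$ continuous on bounded sets. Since $B_\Delta=B_\Dc$, the algebra $\pi(\Dc)'$ acts in the same way. By Lemma \ref{lem:basic}(ii), the two definitions agree for operators in both commutants. In particular, $\A_\Delta\subseteq\pi(\Dc)'$, $\A_\Dc\subseteq\pi(\Delta)'$ and all frame-like operators over $\Delta$ and $\Dc$ act on $B_\Delta$.

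\subsection{The fundamental identity and the Heisenberg module}

\begin{proposition}\label{prop:figa}
For all $\xi,\eta,\gamma\in B_\Delta$,
\begin{equation}\label{eq:figa}
S^\Delta_{\eta,\gamma}\xi=S^\Dc_{\eta,\xi}\gamma.
\end{equation}
\end{proposition}

\begin{proof}
The synthesis operator of the left side is $D_\gamma D_\eta^*D_\xi$. By Lemma \ref{lem:basic}(i), the left side is therefore weak$^*$ continuous on bounded sets in each variable separately. The same holds for the right side, by using $\Dc$. The identity holds on $S_0$ by \eqref{eq:janssen}, and Lemma \ref{lem:basic}(ii) extends it to $B_\Delta$ one variable at a time.
\end{proof}

\begin{theorem}\label{thm:module}
The identity map on $S_0$ extends to an isometry of $\E_\Delta$ onto the closure of $S_0$ in $B_\Delta$. This closure consists exactly of those $\eta\in B_\Delta$ with $\|\pi(z)\eta-\eta\|_\Delta\to0$ as $z\to0$. The module actions are those of $\A_\Delta$ and $\A_\Dc$ on $B_\Delta$, and for $\xi,\eta,\gamma\in\E_\Delta$,
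\[\lhs{\xi}{\eta}=S^\Dc_{\eta,\xi},\qquad\rhs{\eta}{\gamma}=S^\Delta_{\eta,\gamma},\qquad\Theta_{\eta,\gamma}\xi:=\lhs{\xi}{\eta}\cdot\gamma=S^\Delta_{\eta,\gamma}\xi.\]
\end{theorem}

\begin{proof}
The first claim follows from \eqref{eq:s0norm} and the completeness of $B_\Delta$. The elements satisfying the continuity condition form a closed subspace of $B_\Delta$. It contains $S_0$ by \eqref{eq:s0norm}, and $S_0$ is dense in it by Lemma \ref{lem:basic}(ii). The formulas for the actions and inner products extend from Proposition \ref{prop:rieffel} by continuity. The formula for $\Theta_{\eta,\gamma}$ is then \eqref{eq:figa}.
\end{proof}

From now on we regard $\E_\Delta=\E_\Dc$ as a subspace of $S_0'$. The following decay property will be used repeatedly.

\begin{lemma}\label{lem:decay}
For $\xi,\eta\in\E_\Delta$, the function $x\mapsto\|S^\Delta_{\xi,\pi(x)\eta}\|$ belongs to $C_0(\Xi/\Dc)$.
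\end{lemma}

\begin{proof}
It is continuous by Theorem \ref{thm:module} and $\Dc$-periodic by \eqref{eq:action}. To prove decay we may assume $\xi,\eta\in S_0$. By \eqref{eq:janssen}, the function is then at most $\int_\Dc|V_\xi\eta(w-x)|\dd w$. Approximating $V_\xi\eta$ in $S_0(\Xi)$ by compactly supported functions, we approximate this integral uniformly by functions of compact support in $\Xi/\Dc$.
\end{proof}

\subsection{Generators and Gabor frames}

\begin{definition}
The space $\M_\Delta$ of \emph{multipliers} consists of all $\eta\in B_\Delta$ with $\A_\Delta\eta\subseteq\E_\Delta$ and $\A_\Dc\eta\subseteq\E_\Delta$.
\end{definition}

Clearly $\E_\Delta\subseteq\M_\Delta$. Equality holds if $\Delta$ is discrete or cocompact, because one of the two algebras is then unital.

\begin{lemma}\label{lem:multiplier}
Let $\eta\in B_\Delta$. Then $\A_\Delta\eta\subseteq\E_\Delta$ if and only if $S^\Delta_{\xi,\eta}\in\A_\Dc$ for all $\xi\in\E_\Delta$, or equivalently for all $\xi$ in a total subset of $\E_\Delta$. The same holds with $\Delta$ and $\Dc$ interchanged.
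\end{lemma}

\begin{proof}
If the second condition holds, then $S^\Dc_{\xi,\gamma}\eta=S^\Delta_{\xi,\eta}\gamma\in\E_\Delta$ for $\xi,\gamma\in\E_\Delta$. The operators $S^\Dc_{\xi,\gamma}$ are total in $\A_\Delta$, so $\A_\Delta\eta\subseteq\E_\Delta$.

For the converse, let $a\in\A_\Delta$ and $\xi\in\E_\Delta$. By \eqref{eq:figa} and \eqref{eq:action}, both $S^\Delta_{a\xi,\eta}$ and $S^\Delta_{\xi,a^*\eta}$ send $f\in S_0$ to $S^\Dc_{\xi,f}a^*\eta$, so they are equal. The latter lies in $\A_\Dc$ when $a^*\eta\in\E_\Delta$, and the elements $a\xi$ are total in $\E_\Delta$.
\end{proof}

\begin{theorem}\label{thm:generators}
Let $\eta_1,\dots,\eta_k\in\M_\Delta$. Then $\E_\Delta=\sum_j\A_\Delta\eta_j$ if and only if $\eta_1,\dots,\eta_k$ generate a Gabor frame over $\Delta$.
\end{theorem}

\begin{proof}
The frame property means that $S=\sum_jS_{\eta_j}$ is invertible on $L^2(G)$. Define $\Psi\colon\A_\Delta^k\to\E_\Delta$ by $\Psi(a)=\sum_ja_j\eta_j$. We have $\lhs{a_j\eta_j}{\xi}=a_j(S^\Dc_{\eta_j,\xi})^*$, so by Lemma \ref{lem:multiplier} the map $\Psi$ is adjointable, with $\Psi^*\xi=(S^\Dc_{\eta_j,\xi})_j$. By \eqref{eq:figa}, $\Psi\Psi^*\xi=S\xi$. Thus $S$ preserves $\E_\Delta$, and so does every continuous function of $S$. If $S$ is invertible, then $\xi=\Psi\Psi^*S^{-1}\xi$, so $\Psi$ is surjective.

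Conversely, let $\Psi$ be surjective. By the open mapping theorem, each $\xi\in\E_\Delta$ equals $\Psi a$ with $\|a\|\le C\|\xi\|_\Delta$. Then $\|\xi\|_\Delta^2\le C\|\xi\|_\Delta\|\Psi^*\xi\|$, while $\|\Psi^*\xi\|^2\le\|S\xi\|_\Delta\|\xi\|_\Delta$. Hence $\|\xi\|_\Delta\le C^2\|S\xi\|_\Delta$.

Suppose that $0$ is in the spectrum of $S$. Take $0<\varepsilon<C^{-2}$ and a continuous function $h$ with $h(0)=1$ that vanishes on $[\varepsilon,\infty)$. There is $g\in S_0$ with $\xi=h(S)g\ne0$. Then $\xi\in\E_\Delta$ and $S\xi=\min(S,\varepsilon)\xi$, so $\|S\xi\|_\Delta\le\varepsilon\|\xi\|_\Delta$. This is a contradiction.
\end{proof}

\subsection{Inclusions between Heisenberg modules}

All subgroups in this section are closed unless they are written as sums. Inequalities between the norms are understood on $S_0$, which is no restriction by Lemma \ref{lem:basic}(iii). If $\Gamma\subseteq H$, then Weil's formula gives
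\begin{equation}\label{eq:weil}
S^H_\eta=\int_{H/\Gamma}S^\Gamma_{\pi(x)\eta}\dd x,\qquad\eta\in S_0,
\end{equation}
in the weak sense. We begin with three sources of inclusions.

\begin{proposition}\label{prop:sufficient}
The following hold.
\begin{enumerate}
\item If $\Gamma$ is cocompact in $H$, then $\|\cdot\|_H\lesssim\|\cdot\|_\Gamma$.
\item If $L$ is open in $H$, then $\|\cdot\|_L\lesssim\|\cdot\|_H$.
\item If $L=\Lambda+\Lc$ is closed and addition $\Lambda\times\Lc\to L$ is open, then $\|\cdot\|_\Lambda\lesssim\|\cdot\|_L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from \eqref{eq:weil}, and (ii) from \eqref{eq:norm}.

For (iii), put $Z=\Lambda\cap\Lc=L^\circ$ and $P=\Lambda/Z$. By hypothesis, the natural map $P\to L/\Lc$ is a topological isomorphism. Since $L/\Lc=\widehat P$, the bicharacter $\sigma$ identifies $P$ with its dual. Normalize the measure on $Z$ so that the measure on $P$ is self-dual, and normalize the measure on $L$ accordingly.

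Let $0\neq\eta\in S_0$ and $a=V_\eta\eta|_\Lambda$. This is a positive element of $C^*(\Lambda,c)$ of norm $\|\eta\|_\Lambda^2$. Choose an irreducible $c$-projective representation $\theta$ of $\Lambda$ such that $X=\theta(a)$ has the same norm. By Schur's lemma, $\theta(Z)$ consists of scalars. For a unit vector $v$, define
\[h(w+Z)=\int_Za(w+z)\hs{\theta(w+z)v}{v}\dd z.\]
This function is integrable on $P$. It is continuous because $w\mapsto a(w+\cdot)|_Z$ is continuous into $L^1(Z)$. Its Fourier transform is
\[\widehat h(u)=\int_\Lambda\sigma(u,w)a(w)\hs{\theta(w)v}{v}\dd w=\|X^{1/2}\theta(u)^*v\|^2\ge0.\]
Fourier inversion holds for a continuous integrable function with nonnegative transform. Hence, for every unit vector $v'$,
\begin{equation}\label{eq:coefficient}
\int_P|\hs{v}{\theta(u)X^{1/2}v'}|^2\dd u\le\int_P\widehat h(u)\dd u=h(0)\le\|a|_Z\|_{C^*(Z,c)}=\|\eta\|_Z^2=\|\eta\|_L^2.
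\end{equation}

Thus $\theta$ defines an irreducible representation of the unimodular group $\T\times_c\Lambda$ that is square-integrable modulo the centre. The orthogonality relations (see \cite{Bo72}) give $d>0$ with
\[\int_P\hs{\theta(u)v_1}{v_2}\overline{\hs{\theta(u)v_3}{v_4}}\dd u=d^{-1}\hs{v_1}{v_3}\overline{\hs{v_2}{v_4}}\]
for all vectors $v_i$. Taking $v_1=v_2=\theta(u')^*v$ and $v_3=v_4=v$, we see that $p(u)=|\hs{\theta(u)v}{v}|^2$ satisfies $\widehat p=d^{-1}p$. Plancherel's theorem forces $d=1$. The left side of \eqref{eq:coefficient} therefore equals $\|X^{1/2}v'\|^2$, and so $\|\eta\|_\Lambda^2=\|X\|\le\|\eta\|_L^2$.
\end{proof}

To show that there are no further inclusions, we use the noncommutative little Grothendieck inequality \cite{Pi78,Ha85}. It states that for every bounded linear map $T$ from a $C^*$-algebra to a Hilbert space there are states $\varphi,\psi$ with
\begin{equation}\label{eq:grothendieck}
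\|Ty\|^2\le\|T\|^2\big(\varphi(y^*y)+\psi(yy^*)\big)\quad\text{for all }y.
\end{equation}

\begin{lemma}\label{lem:averaging}
Let $T$ be a bounded linear map from $\E_\Delta$ to a Hilbert space, and let $L$ be a subgroup with $\|T\pi(z)\eta\|=\|T\eta\|$ for all $z\in L$ and $\eta\in S_0$. Then
\[\|T\eta\|^2\le\|T\|^2\sum_\Gamma\frac{\|\eta\|_{\overline{\Gamma+L}}^2}{\vol(\overline{\Gamma+L}/\Gamma)},\qquad\eta\in S_0,\]
where $\Gamma$ runs over those entries of the pair $(\Delta,\Dc)$ that satisfy $L\preceq\Gamma$.
\end{lemma}

\begin{proof}
The module $\E_\Delta$ is an off-diagonal corner of its linking $C^*$-algebra. Apply \eqref{eq:grothendieck} to the composition of $T$ with the contractive projection onto this corner. For $y$ corresponding to $\eta$, the elements $y^*y$ and $yy^*$ are the two inner products of $\eta$ with itself. Now replace $\eta$ by $\pi(z)\eta$ and average over a finitely supported probability measure $\nu$ on $L$. This gives
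\[\|T\eta\|^2\le\|T\|^2\big(N_\Delta(\nu)+N_\Dc(\nu)\big),\qquad N_\Gamma(\nu)=\Big\|\sum_z\nu(z)S^\Gamma_{\pi(z)\eta}\Big\|.\]
By \eqref{eq:cov}, $N_\Gamma(\nu*\nu')\le\min(N_\Gamma(\nu),N_\Gamma(\nu'))$. We may therefore take the infimum over $\nu$ in the two terms separately.

Suppose $L\preceq\Gamma$ and put $H=\overline{\Gamma+L}$. Then $L$ has dense image in the compact group $H/\Gamma$, and the integrand in \eqref{eq:weil} is norm continuous. Riemann sums give $\inf_\nu N_\Gamma(\nu)\le\|\eta\|_H^2/\vol(H/\Gamma)$.

Suppose $L\not\preceq\Gamma$. By Lemma \ref{lem:decay}, for each $n$ there are $z_1,\dots,z_n\in L$ such that the windows $\eta_i=\pi(z_i)\eta$ satisfy $\|S^{\Gamma^\circ}_{\eta_i,\eta_j}\|\le1/n$ for $i\ne j$. By \eqref{eq:action} and \eqref{eq:figa},
\[\|S^\Gamma_{\eta_i}S^\Gamma_{\eta_j}\|\le\|S^\Gamma_{\eta_i}\eta_j\|_\Gamma\|\eta\|_\Gamma=\|S^{\Gamma^\circ}_{\eta_i,\eta_j}\eta_i\|_\Gamma\|\eta\|_\Gamma\le\|\eta\|_\Gamma^2/n.\]
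For $\nu=n^{-1}\sum_i\delta_{z_i}$, expanding the square gives $N_\Gamma(\nu)^2\le(\|\eta\|_\Gamma^4+\|\eta\|_\Gamma^2)/n$. Hence the infimum is $0$.
\end{proof}

The next lemma lets us discard terms from this estimate. We write $L\wedge L^\circ\preceq H$ if
\[(K+L)\cap(K+L^\circ)\preceq H\quad\text{for every compact }K\subseteq\Xi.\]

\begin{lemma}\label{lem:halving}
Let $L\subseteq H$, and suppose that $L\wedge L^\circ\preceq H^\circ$ fails. For all $\eta\in S_0$ and $\varepsilon>0$ there is $\eta'$ in the absolutely convex hull of $\pi(L)\eta$ with $\|\eta'\|_L\ge\|\eta\|_L-\varepsilon$ and $\|\eta'\|_H\le\varepsilon$.
\end{lemma}

\begin{proof}
Since $(K+L)\cap(K+L^\circ)\subseteq K+(L\cap(K-K+L^\circ))$, there is a compact set $K'$ with $L\cap(K'+L^\circ)\not\preceq H^\circ$. Given a neighbourhood $U$ of $0$, cover $K'$ by finitely many sets $V$ with $V-V\subseteq U$. One of them satisfies $L\cap(V+L^\circ)\not\preceq H^\circ$. Subtracting a point of this set, we obtain
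\[L\cap(U+L^\circ)\not\preceq H^\circ.\]

Put $X=S^{L^\circ}_\eta$. By \eqref{eq:cov}, the map $x\mapsto\pi(x)X\pi(x)^*$ is norm continuous on $\Xi/L^\circ$. Together with Lemma \ref{lem:decay} for $H$, this yields $z_n\in L$ such that the unitaries $u_n=\pi(z_n)$ satisfy
\[\|u_nX-Xu_n\|\to0,\qquad\|S^H_{\eta,u_n\eta}\|\to0.\]
In the $C^*$-algebra of bounded sequences of operators modulo null sequences, $X$ and $u=(u_n)$ generate a commutative $C^*$-algebra. Choose a character $\chi$ of it with $\chi(X)=\|X\|$, and put $\tau=\overline{\chi(u)}$ and $\eta_n=\frac12(1+\tau u_n)\eta$.

Since $u_n\in\pi(L^\circ)'$, we have $S^{L^\circ}_{\eta_n}=\frac14(1+\tau u_n)X(1+\tau u_n)^*$. Applying $\chi$ gives $\limsup_n\|\eta_n\|_L\ge\|\eta\|_L$. On the other hand, $S^H_{u_n\eta}=S^H_\eta$ because $z_n\in H$, so $S^H_{\eta_n}\to\frac12S^H_\eta$ in norm. For suitable $n$ we thus have $\|\eta_n\|_H\le\frac34\|\eta\|_H$, with an arbitrarily small loss in $\|\cdot\|_L$. Finitely many repetitions of this step produce $\eta'$.
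\end{proof}

\begin{proposition}\label{prop:reduction}
Suppose that $\|\cdot\|_L\lesssim\|\cdot\|_\Delta$, and put
\[\F(\Delta,L)=\big\{\Gamma\in\{\Delta,\Dc\}:L\preceq\Gamma\text{ and }L\wedge L^\circ\preceq\Gamma^\circ\cap L^\circ\big\}.\]
Then $\|\cdot\|_L\lesssim\sum_{\Gamma\in\F(\Delta,L)}\|\cdot\|_{\overline{\Gamma+L}}$. In particular, $\F(\Delta,L)$ is not empty.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:averaging} to $T\eta=\overline{C^L_\eta f}\in L^2(L)$ and take the supremum over $f\in S_0$ with $\|f\|_2\le1$. This proves the estimate with the sum taken over all $\Gamma\in\{\Delta,\Dc\}$ such that $L\preceq\Gamma$.

If such a $\Gamma$ is not in $\F(\Delta,L)$, then Lemma \ref{lem:halving} applies to $H=\overline{\Gamma+L}$, whose adjoint is $\Gamma^\circ\cap L^\circ$. Passing from $\eta$ to $\eta'$ increases none of the norms, since they are invariant under $\pi$. Inserting $\eta'$ into the estimate and letting $\varepsilon\to0$ therefore removes the term of $\Gamma$.
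\end{proof}

\begin{theorem}\label{thm:inclusions}
For closed subgroups $\Delta,\Lambda\subseteq\Xi$, the following are equivalent.
\begin{enumerate}
\item $\E_\Delta\subseteq\E_\Lambda$.
\item $B_\Delta\subseteq B_\Lambda$.
\item $\|\cdot\|_\Lambda\lesssim\|\cdot\|_\Delta$.
\item There is a closed subgroup $H$, containing $\Delta$ or $\Dc$ as a cocompact subgroup, such that $\Lambda$ or $\Lc$ is an open subgroup of $H$, or addition defines an open map $\Lambda\times\Lc\to H$.
\end{enumerate}
\end{theorem}

\begin{proof}
The closed graph theorem and Lemma \ref{lem:basic} show that (i), (ii) and (iii) are equivalent. Proposition \ref{prop:sufficient} shows that (iv) implies (iii); in the last alternative, $\Lambda+\Lc$ is open, hence closed, in $H$.

Assume (iii). We claim that there is a subgroup $H$, containing $\Delta$ or $\Dc$ cocompactly, in which $\Lambda$ or $\Lc$ is an open subgroup, or which satisfies
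\begin{equation}\label{eq:proper}
\Lambda+\Lc\subseteq H\quad\text{and}\quad\Lambda\wedge\Lc\preceq H^\circ.
\end{equation}
Proposition \ref{prop:reduction} applies to both $L=\Lambda$ and $L=\Lc$, so there are two cases.

\emph{Case 1: $\F(\Delta,L)=\{\Gamma\}$ for some $L\in\{\Lambda,\Lc\}$.} Then $\Gamma$ is cocompact in $H_1=\overline{\Gamma+L}$, and $\|\cdot\|_{L^\circ}=\|\cdot\|_L\lesssim\|\cdot\|_{H_1}$. A second application of Proposition \ref{prop:reduction} shows that $\F(H_1,L^\circ)$ is not empty. If it contains $H_1^\circ$, then $L^\circ\preceq H_1^\circ$. By \eqref{eq:bounded}, $L$ is then open in $H_1$, and we take $H=H_1$. If it contains $H_1$, take $H=\overline{H_1+L^\circ}$. Then $H/H_1$ is compact, hence so is $H/\Gamma$, and \eqref{eq:proper} holds because $H^\circ=H_1^\circ\cap L$.

\emph{Case 2: $\F(\Delta,\Lambda)=\F(\Delta,\Lc)=\{\Delta,\Dc\}$.} Then $\Lambda\preceq\Delta$ and $\Lc\preceq\Delta$, so $\Delta$ is cocompact in $H=\overline{\Delta+\Lambda+\Lc}$. By \eqref{eq:bounded}, the groups $L_1=\Dc\cap\Lc$ and $L_2=\Dc\cap\Lambda$ are open in $\Dc$. Their intersection is $H^\circ$, and $\Lambda\wedge\Lc\preceq L_i$ for $i=1,2$. For compact $K$ and $K'=(K-K)\cap\Dc$,
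\[(K+L_1)\cap(K+L_2)\subseteq K+\big(L_1\cap(K'+L_2)\big).\]
The set $K'+L_2$ is a finite union of cosets of $L_2$, and each of them meets $L_1$ in at most one coset of $H^\circ$. Hence $(K+L_1)\cap(K+L_2)\preceq H^\circ$, and \eqref{eq:proper} follows. This proves the claim.

Finally, \eqref{eq:proper} says that the natural homomorphism $\Xi/H^\circ\to(\Xi/\Lc)\times(\Xi/\Lambda)$ is proper. It is thus a quotient by a compact subgroup followed by a closed embedding. Its dual is the addition map $\Lambda\times\Lc\to H$, which is therefore a quotient map followed by the inclusion of an open subgroup. So this map is open, and (iv) holds.
\end{proof}

\begin{example}
The last alternative in (iv) cannot be omitted. Let $G=\R^2$ and let $\Lambda$ be the time-frequency plane of the first variable. By Moyal's identity, $\|\eta\|_\Lambda$ is the norm of the operator on $L^2(\R)$ with kernel $\eta$. The inclusion of $\E_\Xi=L^2(\R^2)$ in $\E_\Lambda$ is that of the Hilbert--Schmidt operators in the compact operators.
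\end{example}

\begin{corollary}\label{cor:inclusions}
Let $\Delta$ and $\Lambda$ be closed subgroups of $\Xi$.
\begin{enumerate}
\item Each of the inclusions $\E_\Delta\subseteq L^2(G)$ and $B_\Delta\subseteq L^2(G)$ holds if and only if $\Delta$ is discrete or cocompact.
\item $\E_\Delta=\E_\Lambda$ if and only if $\Lambda$ is commensurable with $\Delta$ or $\Dc$.
\item If $\Delta$ and $\Lambda$ are lattices, then $B_\Delta\subseteq B_\Lambda$ if and only if $\Lambda$ is commensurable with $\Delta$ or $\Dc$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Apply Theorem \ref{thm:inclusions} with $\Lambda=\{0\}$, for which $\E_\Lambda=B_\Lambda=L^2(G)$. The possible groups $H$ are the discrete subgroups and $\Xi$. So the condition is that $\Delta$ or $\Dc$ is discrete or cocompact, and these two properties are exchanged by taking adjoints.

(ii) Two subgroups are commensurable exactly when both have finite index in their sum, which is then closed. Hence commensurability passes to adjoints, and sufficiency follows from Proposition \ref{prop:sufficient}. For necessity we first prove:
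\begin{equation}\label{eq:claim}
\text{if $\Gamma$ is cocompact in $H$ and $\|\cdot\|_\Gamma\lesssim\|\cdot\|_H$, then $[H:\Gamma]<\infty$.}
\end{equation}
The set $\F(H,\Gamma^\circ)$ is not empty. If it contains $H^\circ$, then $\Gamma^\circ\preceq H^\circ$. If it contains $H$, then $\Gamma^\circ\preceq H\preceq\Gamma$ and $\Gamma\wedge\Gamma^\circ\preceq H^\circ$, so again $\Gamma^\circ\preceq H^\circ$. By \eqref{eq:bounded}, $\Gamma$ is open in $H$, which proves \eqref{eq:claim}.

Now let $\E_\Delta=\E_\Lambda$. Theorem \ref{thm:inclusions} gives $\Gamma\in\{\Delta,\Dc\}$ cocompact in some $H$, and $L\in\{\Lambda,\Lc,\Lambda+\Lc\}$ open in $H$, with
\[\|\cdot\|_\Lambda\lesssim\|\cdot\|_L\lesssim\|\cdot\|_H\lesssim\|\cdot\|_\Gamma\lesssim\|\cdot\|_\Lambda.\]
Applying \eqref{eq:claim} to $\Gamma\subseteq H$ and to $H^\circ\subseteq L^\circ$, we see that $\Gamma$ and $L$ have finite index in $H$. If $L=\Lambda+\Lc$, then $\F(\Lambda,L)\ne\emptyset$ shows that $\Lambda$ or $\Lc$ is cocompact in $L$, and by \eqref{eq:claim} it has finite index. In every case $\Gamma$ is commensurable with $\Lambda$ or $\Lc$.

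(iii) Since $\Lambda$ and $\Lc$ are discrete, the group $H$ in Theorem \ref{thm:inclusions} is discrete. Every lattice contained in $H$ thus has finite index in $H$. This proves necessity, and sufficiency follows from (ii).
\end{proof}

A Heisenberg module can consist of functions without lying in $L^2(G)$, as $C_0(\R)$ shows. Call $\eta\in S_0'$ \emph{locally square-integrable} if $\phi\eta\in L^2(G)$ for all compactly supported $\phi\in S_0$. We identify $\widehat G$ with $\{0\}\times\widehat G$, which is its own adjoint.

\begin{proposition}\label{prop:local}
Every element of $\E_\Delta$ is locally square-integrable if and only if $\Delta\cap\widehat G$ is open in $\Delta$ or $\Dc\cap\widehat G$ is open in $\Dc$.
\end{proposition}

\begin{proof}
By \eqref{eq:bounded}, the condition says that $\widehat G\preceq\Gamma$ for some $\Gamma\in\{\Delta,\Dc\}$. For necessity, fix a compactly supported $\phi\ne0$ in $S_0$. The nonzero map $T\eta=\phi\eta$ from $\E_\Delta$ to $L^2(G)$ is bounded by the closed graph theorem. Lemma \ref{lem:averaging} applies with $L=\widehat G$, and the sum there cannot be empty.

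Conversely, let $\widehat G\preceq\Gamma$ and write $\overline{\Gamma+\widehat G}=G_1\times\widehat G$. By Proposition \ref{prop:sufficient}(i), every $\eta\in\E_\Delta$ lies in $B_{G_1\times\widehat G}$. Given $\phi$, choose $f\in S_0$ equal to $1$ near the support of $\phi$. By Fubini's theorem, the Fourier transform of $\overline{f(\cdot+x)}\,\eta$ is in $L^2(\widehat G)$ for almost every $x\in G_1$. Taking such an $x$ close to $0$ gives $\phi\eta\in L^2(G)$.
\end{proof}

\subsection{Existence of generators}\label{sec:existence}

In this section $G$ is second countable. Fix a Haar measure on $W=\overline{\Delta+\Dc}$ and put
\[v=\vol(W/\Delta),\qquad v^\circ=\vol(W/\Dc).\]
By \eqref{eq:bounded}, $v^\circ=\infty$ exactly when $\Delta\not\preceq\Dc$, that is, when $\Delta\cap\Dc$ is not open in $\Delta$.

\begin{theorem}\label{thm:single}
If $v^\circ=\infty$, then some $\eta\in\M_\Delta$ generates a Gabor frame over $\Delta$. If $\Delta$ is cocompact and not discrete, then such a window exists in $S_0$.
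\end{theorem}

\begin{proof}
A full Hilbert module over a $\sigma$-unital $C^*$-algebra contains a sequence $(\xi_n)$ such that $\sum_n\rhs{\xi_n}{\xi_n}$ converges strictly to $1$ \cite[Lemma 7.3]{La95}. Choose such a sequence in $\E_\Delta$. Then $\sum_nS_{\xi_n}=1$, both strictly over $\A_\Dc$ and strongly on $L^2(G)$. Let $(h_m)$ be a dense sequence in $\E_\Delta$.

Since $\Delta\not\preceq\Dc$, Lemma \ref{lem:decay} lets us choose $z_n\in\Delta$ inductively so that $\gamma_n=\pi(z_n)\xi_n$ satisfies
\[\|S_{\gamma_m,\gamma_n}\|\le\frac{2^{-n-2}}{n},\qquad\|S_{h_m,\gamma_n}\|\le2^{-n}\qquad(m<n).\]
Note that $S_{\gamma_n}=S_{\xi_n}$. The partial sums $\eta_N=\sum_{n=1}^N\gamma_n$ therefore satisfy
\begin{equation}\label{eq:partial}
\Big\|S_{\eta_N-\eta_M}-\sum_{M<n\le N}S_{\xi_n}\Big\|\le2^{-M-1},\qquad0\le M<N.
\end{equation}
Hence $(\eta_N)$ is bounded and $(C_{\eta_N})$ converges strongly. By Lemma \ref{lem:basic}(i), $(\eta_N)$ has a weak$^*$ limit $\eta\in B_\Delta$. Taking $M=0$ in \eqref{eq:partial} gives $\frac12\le S_\eta\le\frac32$, so $\eta$ generates a frame.

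For $b\in\A_\Dc$ we have $\|b(\eta_N-\eta_M)\|_\Delta^2=\|bS_{\eta_N-\eta_M}b^*\|$, which tends to $0$ by \eqref{eq:partial} and strict convergence. Thus $b\eta\in\E_\Delta$. Also, $S_{h_m,\eta}=\sum_nS_{h_m,\gamma_n}$ converges in norm, so it lies in $\A_\Dc$. By Lemma \ref{lem:multiplier}, $\eta\in\M_\Delta$.

If $\Delta$ is cocompact and not discrete, then the discrete group $\Delta\cap\Dc$ is not open in $\Delta$. So $v^\circ=\infty$, and $\eta\in\M_\Delta=\E_\Delta$. Every $g\in S_0$ sufficiently close to $\eta$ has an invertible frame operator.
\end{proof}

\begin{theorem}\label{thm:density}
The following hold.
\begin{enumerate}
\item A Gabor frame over $\Delta$ with $k$ windows in $B_\Delta$ exists if and only if $v\le kv^\circ$.
\item $\E_\Delta$ is generated by finitely many multipliers if and only if $v\le kv^\circ$ for some $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\eta\in B_\Delta$ and $f\in S_0$. Computing $\int_W|\hs{f}{\pi(x)\eta}|^2\dd x$ by Weil's formula in two ways gives
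\begin{equation}\label{eq:twoways}
\int_{W/\Delta}\|C^\Delta_\eta\pi(x)^*f\|^2\dd x=\int_{W/\Dc}\|C^\Dc_\eta\pi(x)^*f\|^2\dd x.
\end{equation}
Suppose that $\eta_1,\dots,\eta_k$ generate a frame with frame operator $S$. Replacing $\eta_j$ by $S^{-1/2}\eta_j$, we may assume $S=1$. Then $\|\eta_j\|_\Dc=\|\eta_j\|_\Delta\le1$, and summing \eqref{eq:twoways} over $j$ gives $v\le kv^\circ$. With Theorem \ref{thm:generators}, this proves necessity in both parts. For sufficiency, Theorem \ref{thm:single} allows us to assume that $v^\circ$, and hence $v$, is finite. Then \eqref{eq:twoways} extends to all $f\in L^2(G)$.

\emph{Sufficiency in (i).} Let $p\in\pi(\Delta)'$ be a projection. By Zorn's lemma there is a maximal partially isometric intertwiner with range in $pL^2(G)$. By Lemma \ref{lem:intertwiner} it has the form $D_\eta$. Let $q$ be the projection $p-S_\eta$. For $\gamma\in S_0$, the intertwiner $qD_\gamma(1-D_\eta^*D_\eta)$ vanishes, since otherwise its polar part would extend $D_\eta$. By \eqref{eq:figa}, it is the synthesis operator of $q(1-S^\Dc_\eta)\gamma$. Hence $q(1-S^\Dc_\eta)=0$.

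Since $q$ commutes with $\pi(\Delta)$ and $S^\Dc_\eta$ commutes with $\pi(\Dc)$, it follows that $q\pi(x)(1-S^\Dc_\eta)=0$ for all $x\in W$. The right side of \eqref{eq:twoways} therefore equals $v^\circ$ for every unit vector $f\in qL^2(G)$.

Starting with $q_0=1$, apply this construction to $p=q_{j-1}$ to obtain $\eta_j$ and $q_j=q_{j-1}-S_{\eta_j}$ for $j=1,\dots,k$. If $q_kL^2(G)$ contained a unit vector $f$, then summing \eqref{eq:twoways} over $j$ would give
\[kv^\circ=\int_{W/\Delta}\big(1-\|q_k\pi(x)^*f\|^2\big)\dd x<v.\]
So $v\le kv^\circ$ forces $q_k=0$, that is, $\sum_jS_{\eta_j}=1$.

\emph{Sufficiency in (ii).} Let $Z=\Delta\cap\Dc=W^\circ$. The group $\T\times_cZ$ is abelian, so the identity character of $\T$ extends to it. Hence $\pi|_Z$ becomes a unitary representation $\rho$ after multiplication by a continuous unimodular function. Choose $g_0\in S_0$ and $a\in L^1(Z)$ with compactly supported Fourier transform such that $g=\rho(a)g_0\in S_0$ has $\|g\|_2=1$. The spectral measure of $g$ has compact support in $\widehat Z=\Xi/W$, and that of $\pi(x)g$ is its translate by $x$. So there is a compact symmetric neighbourhood $K$ of $0$ such that $V_gg$ vanishes outside $K+W$. By \eqref{eq:janssen},
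\begin{equation}\label{eq:orthogonal}
S^\Delta_{\pi(x)g,\pi(y)g}=0=S^\Dc_{\pi(x)g,\pi(y)g}\qquad\text{if }x-y\notin K+W.
\end{equation}

Let $J\subseteq\Xi$ be maximal with the property that $s-t\notin K+K+W$ for distinct $s,t\in J$. This set is countable. Let $\gamma$ be either $\pi(y)g$, or $\pi(y)g-\pi(y')g$ with $y-y'\in K$, and put $\gamma_t=\pi(t)\gamma$. For distinct $s,t\in J$, equations \eqref{eq:orthogonal} and \eqref{eq:figa} give $D_{\gamma_t}D_{\gamma_s}^*=0$ and $S_{\gamma_s}\gamma_t=0$. The latter implies $D_{\gamma_s}^*D_{\gamma_t}=0$. Thus $\sum_tD_{\gamma_t}$ converges strongly to an intertwiner of norm $\|\gamma\|_\Delta$.

It follows that the weak$^*$ sum $\eta_y=\sum_{t\in J}\pi(t)\pi(y)g$ lies in $B_\Delta$, depends norm continuously on $y$, and satisfies $S_{\eta_y}=\sum_tS_{\pi(t+y)g}$. For each $x$, at most one $t$ contributes to $S^\Delta_{\pi(x)g,\eta_y}$ and to $S^\Dc_{\pi(x)g,\eta_y}$. Since $\pi(\Xi)g$ is total in $\E_\Delta$, Lemma \ref{lem:multiplier} gives $\eta_y\in\M_\Delta$.

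By maximality, $J+K+K+W=\Xi$. As $W/\Delta$ is compact, the $J$-translates of some compact set $Q$ cover $\Xi/\Delta$. By \eqref{eq:weil},
\[\int_QS_{\eta_y}\dd y\ge\int_{\Xi/\Delta}S_{\pi(x)g}\dd x=S^\Xi_g=1.\]
The first integrand is norm continuous, so some Riemann sum is invertible. Thus finitely many of the multipliers $\eta_y$ generate a Gabor frame, and Theorem \ref{thm:generators} completes the proof.
\end{proof}

\begin{remark}
Second countability cannot simply be dropped in this section. Take $G=\R\times G_2$ with $G_2$ uncountable and discrete, and let $\Delta$ be the time-frequency plane of $\R$. Then $v=v^\circ=\infty$, but the nonseparable space $L^2(G)$ does not embed in $L^2(\Delta)^k$.

When $v$ and $v^\circ$ are finite, Theorem \ref{thm:density}(ii) does not give the least number of generating multipliers, which can exceed the least $k$ in (i). For Euclidean lattices this is the Balian--Low phenomenon studied in \cite{EnThVi,CaPf}.
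\end{remark}

\end{document}
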